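\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newenvironment{Pre}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pe}{\mathbb{P}^{\mathcal E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}[1]{\overset{\leftarrow}{#1}}

\title{Visited sites of a slow random walk at a given generation\\
of a branching process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk in random environment on a Galton--Watson tree in the
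boundary case $\psi(1)=\psi'(1)=0$. P.~Andreoletti and P.~Debs estimated, in
probability and in mean, the number of sites that it visits at generation
$(\log n)^{1+\zeta}$, $0<\zeta<2$. We give a short proof of their theorem from
textbook tools. An average over cyclic shifts reduces the mean to an expectation
involving only the endpoint of a sum of i.i.d.\ variables, so that no fluctuation
theory is needed. This gives the exact order of the mean, and shows that one
logarithmic exponent of the original statement has to be corrected when $\zeta<1$.
Our lower bound in probability is $n^{1-o(1)}$.
\end{abstract}

\section{Introduction}

Let us first describe the environment. Take a positive random sequence
$(A_i,i\ge1)$ and an independent integer $N\ge 0$ with $E[N]>1$. Starting from a
root $\phi$, every vertex $x$ receives $N_x$ children $x^i$ with marks $A(x^i)$,
where the vectors $(A(x^i),i\le N_x)$ are independent copies of $(A_i,i\le N)$.
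This defines a marked Galton--Watson tree $\T$, whose law is $P$. We write $|x|$
for the generation of $x$, $x_i$ for its ancestor at generation $i$ and $\pa{x}$
for its parent; the root is given an extra parent $\pa{\phi}$. As in \cite{AD}, we
assume that for some constants $\alpha$ and $N_0$, almost surely,
\begin{equation}\label{ell}
|\log A_i|\le\alpha\ \text{ for all } i,\qquad N\le N_0 .
\end{equation}
In a fixed environment $\mathcal E$, the walk $(X_n)$ starts from $\phi$ and moves
according to
\[
p(x,x^i)=\frac{A(x^i)}{1+\sum_{j\le N_x}A(x^j)},\qquad
p(x,\pa{x})=\frac{1}{1+\sum_{j\le N_x}A(x^j)},\qquad p(\pa{\phi},\phi)=1 .
\]
Its law is $\pe$, and $\p$ is the annealed law. A star, as in $P^*$ and $\p^*$,
means conditioning on the survival of $\T$. The potential, its running maximum and
its log-Laplace transform are
\[
V(x):=-\sum_{i=1}^{|x|}\log A(x_i),\qquad
\overline V(x):=\max_{1\le i\le|x|}V(x_i),\qquad
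\psi(t):=\log E\Big[\sum_{|x|=1}e^{-tV(x)}\Big].
\]
Throughout the paper
\begin{equation}\label{bdy}
\psi(1)=\psi'(1)=0 .
\end{equation}
Since $\psi(0)>0$, we have $\sigma^2:=\psi''(1)>0$.

Under \eqref{bdy} the walk is recurrent, see M.V.~Menshikov and D.~Petritis
\cite{MP} and G.~Faraud \cite{F}. On survival, its maximal generation up to time
$n$ is of order $(\log n)^3$, by G.~Faraud, Y.~Hu and Z.~Shi \cite{FHS}. The last
generation that it covers is equivalent to $(\log n)/\tilde\gamma$, by
P.~Andreoletti and P.~Debs \cite{AD0}, where
\[
\tilde\gamma:=\sup\Big\{b\in\mathbb R:\ \inf_{t\ge0}\{\psi(-t)-bt\}>0\Big\}.
\]
The generations between these two scales are the subject of \cite{AD}. Fix
$0<\zeta<2$ and set
\[
L:=\log n,\qquad \ell:=\lfloor L^{1+\zeta}\rfloor .
\]
Let $M_n(\ell)$ be the number of sites of generation $\ell$ visited up to time $n$,
let $T_\phi^n$ be the time of the $n$-th return to $\phi$, and let
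$K_n(\ell):=M_{T_\phi^n}(\ell)$. Finally, for small $v>0$, put
\[
I(v):=\sup_{\theta\in\mathbb R}\{\theta v-\psi(1-\theta)\},\qquad
f(v):=1-\frac{I(v)}{v}=1-\frac{v}{2\sigma^2}+v^2\lambda(v).
\]
Here $\lambda$ is the Cram\'er series, so that $f$ is the function used in
\cite{AD}.

\begin{The}\label{Th}
Assume \eqref{ell} and \eqref{bdy}, and let $0<\zeta<2$. There is $C>0$ such that
\begin{equation}\label{proba}
\lim_{n\to\infty}\p^*\Big(Lf(L/\ell)-C\ell^{1/3}\le\log M_n(\ell)\le
Lf(L/\ell)-\tfrac13\log\ell\Big)=1 .
\end{equation}
Moreover
\begin{equation}\label{mean}
\E[K_n(\ell)]\asymp \ell^{-1/2}\,e^{Lf(L/\ell)} .
\end{equation}
\end{The}

The symbol $\asymp$ means that the ratio of the two sides stays between two
positive constants for large $n$. In the form of Theorem 1.1 of \cite{AD}, this
gives the following.

\begin{Cor}\label{Co}
There is $C_0>0$ such that, for all $0<\zeta<2$ and $\varepsilon>0$,
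\begin{equation}\label{ADproba}
\lim_{n\to\infty}\p^*\left(\frac{\psi(0)}{\tilde\gamma}(1-\varepsilon)\le
\frac{\log M_n(\ell)}{\log n}\le
1-C_0\Big(\frac{\log\log n}{\log n}\vee\frac1{(\log n)^{\zeta}}\Big)\right)=1,
\end{equation}
\begin{equation}\label{ADmean}
\E[K_n(\ell)]\asymp
\frac{e^{(\log n)f[(\log n)^{-\zeta}]}}{(\log n)^{(1+\zeta)/2}} .
\end{equation}
\end{Cor}

\begin{Rem}\label{Rk}
\upshape
The corollary differs from the statement in \cite{AD} (we refer to the arXiv
version) in two places.

(i) The conditioning on survival is implicit in \cite{AD}. It is necessary, because
$M_n(\ell)=0$ for large $n$ on a finite tree. If $P(N=0)=0$, then $\p^*=\p$.

(ii) In \cite{AD} the denominator of \eqref{ADmean} is
$(\log n)^{(1+\tilde\zeta)/2}$ with $\tilde\zeta=\zeta\vee1$, and the lower bound
loses a further factor $(\log n)^{\varepsilon}$. So \eqref{ADmean} contains that
lower bound for every $\zeta$, without the loss, and that upper bound for
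$\zeta\ge1$. \emph{For $\zeta<1$, \eqref{ADmean} shows that the upper bound stated
in \cite{AD} is false}: it is too small by a factor $(\log n)^{(1-\zeta)/2}$, and
$\tilde\zeta$ must be replaced by $\zeta$. This is not a question of normalising
$\lambda$, whose contribution vanishes for $\zeta>1/2$. The discrepancy appears to
come from Appendix B of \cite{AD}, where the probability of staying positive for $m$
steps and ending in $(r,r+1]$, $r\gg\sqrt m$, is given the prefactor $m^{-1}$, while
the ballot theorem suggests $rm^{-3/2}$.
\end{Rem}

The phase transition found in \cite{AD} is unaffected: the order of \eqref{ADmean}
increases with $\zeta$ on $(0,1]$ and decreases on $[1,2)$. Note also that, by
\eqref{proba}, $\log M_n(\ell)/\log n\to1$ in $\p^*$-probability for every
$\zeta\in(0,2)$, and $\log(n/M_n(\ell))/(\log n)^{1-\zeta}\to1/(2\sigma^2)$ for
$\zeta<1/2$.

As in \cite{AD}, the lower bound in \eqref{proba} comes from counting
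\emph{accessible points}, that is, points with no high potential on their
ancestral line.

\begin{Pro}\label{Pr}
Let $a:=\ell^{1/3}$ and $\Ra:=\{z:|z|=\ell,\ \overline V(z)\le L-a\}$. There is
$C>0$ such that
\begin{equation}\label{acc}
\lim_{n\to\infty}P^*\big(\#\Ra\ge e^{Lf(L/\ell)-Ca}\big)=1 .
\end{equation}
\end{Pro}

Let us compare with earlier work. In \cite{AD} the mean is expressed through a
one-dimensional random walk, and we start in the same way. There the path is then
cut at its maximum, and the pieces are estimated by local limit theorems and
moderate deviations for walks kept positive, separately for $\zeta<1$ and
$\zeta\ge1$. The bound in probability uses in addition estimates from \cite{FHS} on
$\min\overline V$ and on the local time at the root, a theorem on the maximum of
$V$, and lower deviations of Galton--Watson processes. Later, P.~Andreoletti and
X.~Chen \cite{AC} obtained by a finer analysis an equivalent in probability of
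$M_n(\ell)$ for $\ell$ of order $(\log n)^2$, which is sharper than \eqref{proba}
at $\zeta=1$. P.~Andreoletti and A.~Kagan \cite{AK} give logarithmic asymptotics
for a general class of constrained ranges.

None of these estimates is used here. Besides recurrence and the inequalities of
Kolmogorov and Paley--Zygmund, we only need the classical facts stated in the
appendix, and all values of $\zeta$ are treated together. The main simplification
is Lemma \ref{cyc}. Its idea, averaging over cyclic shifts, is that of the ballot
theorem, and was applied to exponential functionals in continuous time by
L.~Chaumont, D.G.~Hobson and M.~Yor \cite{CHY}. The two other lemmas are rough
forms of known arguments. A second moment in a tube, repeated in many subtrees, is
the method of M.~Fang and O.~Zeitouni \cite{FZ} and of \cite{FHS}; we use a
straight tube with positive slope. The barrier in Lemma \ref{time} is borrowed from
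Y.~Hu and Z.~Shi \cite{HS}, who obtain much more precise results with it. The
second theorem of \cite{AD}, on visited clusters, is not considered.

Proposition \ref{Pr} is proved in Section 2, and Theorem \ref{Th} and its corollary
in Section 3. The letters $c$ and $C$ denote positive constants which depend at
most on $P$ and $\zeta$, and whose values may vary.

\section{A lower bound for the number of accessible points}

\subsection{Points along a straight line}

Let $(S_j)$ be the centred random walk of the many-to-one formula \eqref{mto}. Its
steps are bounded by $\alpha$, and $E[e^{\theta S_1}]=e^{\psi(1-\theta)}\ge1$. For
small $v>0$, let $\theta=\theta(v)$ solve $-\psi'(1-\theta)=v$. Then
$\theta\sim v/\sigma^2$ as $v\to0$, and $I(v)=\theta v-\psi(1-\theta)$. Fix
$v_0>0$ so small that, for $0<v\le v_0$, we have $0<\theta\le1/2$ and
$\sigma_v^2:=\psi''(1-\theta)\ge\sigma^2/2$. In particular $I(v)\le v$.

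Under $P_v$, let the steps of $S$ be i.i.d., with density
$e^{\theta x-\psi(1-\theta)}$ with respect to their original law. Then
$Y_j:=S_j-jv$ is a centred walk with uniformly bounded steps, of variance
$\sigma_v^2\in[\sigma^2/2,\alpha^2]$. For any non-negative function $F$ of
$S_1,\dots,S_j$,
\begin{equation}\label{tilt}
E[F]=e^{-jI(v)}E_v\big[e^{-\theta Y_j}F\big].
\end{equation}
Let $\mathcal N$ be a standard Gaussian variable. By the Berry--Esseen theorem
\eqref{BE0}, uniformly in $0<v\le v_0$, in $j\ge1$ and in the interval $J$,
\begin{equation}\label{BE}
\big|P_v(Y_j\in J)-P(\sigma_v\sqrt j\,\mathcal N\in J)\big|\le C/\sqrt j .
\end{equation}

\begin{Lem}\label{tube}
There is $\kappa>0$ such that the following holds for all large $a$, all
$0<v\le v_0$ and all $1\le m\le a^3$. If $g:=v-I(v)$ and
\[
G:=\#\{z:|z|=m,\ |V(z_i)-iv|\le a\text{ for all }i\le m\},
\]
then $P(G\ge e^{mg-\kappa a})\ge e^{-\kappa a}$.
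\end{Lem}

\begin{Pre}
Let $r:=\lfloor a^2/(48\alpha^2)\rfloor$. Kolmogorov's inequality gives
$P_v(\max_{i\le r}|Y_i|>a/2)\le1/12$, and by \eqref{BE} each sign of $Y_r$ has
probability at least $1/3$. Start $Y$ from any point of $[-a/2,a/2]$ and ask for
the sign pointing towards $0$. With probability at least $1/4$, the walk stays in
$[-a,a]$ for $r$ steps and ends in $[-a/2,a/2]$. We repeat this
$\lceil m/r\rceil\le Ca$ times. By \eqref{mto} and \eqref{tilt},
\[
E[G]=e^{mg}E_v\Big[e^{(1-\theta)Y_m};\ \max_{i\le m}|Y_i|\le a\Big]
\ge e^{mg-a}\,4^{-\lceil m/r\rceil}\ge e^{mg-Ca}.
\]
The same two formulas give, for every $j\ge0$,
\begin{equation}\label{first}
E\big[\#\{u:|u|=j,\ V(u)\le jv+2a\}\big]\le e^{jg+2a}.
\end{equation}
Consider two distinct points $z,z'$ counted by $G$, whose last common ancestor $u$
is at generation $j<m$. They descend from distinct children $x,x'$ of $u$, and both
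$V(z)-V(x)$ and $V(z')-V(x')$ are at most $(m-j-1)v+2a$. By \eqref{first} and the
branching property at generation $j+1$, the mean number of such pairs is at most
\[
e^{jg+2a}\,N_0^2\,\big(e^{(m-j-1)g+2a}\big)^2\le N_0^2\,e^{2mg+6a},
\]
because $g\ge0$. Summing over $j$ and adding the pairs $z=z'$, we get
$E[G^2]\le(m+1)N_0^2e^{2mg+6a}\le e^{2mg+7a}$. The Paley--Zygmund inequality
$P(G\ge E[G]/2)\ge E[G]^2/(4E[G^2])$ concludes the proof.
\end{Pre}

\subsection{Many independent attempts (proof of (\ref{acc}))}

Here $a=\ell^{1/3}$. Set
\[
k:=\Big\lceil\frac{2(\kappa+1)a}{\psi(0)}\Big\rceil,\qquad m:=\ell-k,\qquad
v:=\frac{L-\alpha k-2a}{\ell}.
\]
As $0<\zeta<2$, we have $a=o(L)$ and $L=o(\ell)$, so $0<v\le L/\ell\le v_0$ for
large $n$. Call a vertex $x$ of generation $k$ \emph{good} if the event of Lemma
\ref{tube} occurs in the subtree rooted at $x$, for the potential $V-V(x)$.

Let $Z_k$ be the size of generation $k$. By the Kesten--Stigum theorem,
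$P^*(Z_k\ge e^{(\kappa+1)a})\to1$. By independence of the subtrees,
\[
P\big(Z_k\ge e^{(\kappa+1)a},\text{ no vertex is good}\big)
\le(1-e^{-\kappa a})^{e^{(\kappa+1)a}}\le\exp(-e^{a}).
\]
So a good vertex exists with $P^*$-probability tending to $1$. It has at least
$e^{mg-\kappa a}$ descendants $z$ at generation $\ell$ such that
$\overline V(z)\le\alpha k+mv+a\le L-a$. Finally, $I$ is non-negative and
non-decreasing on $[0,v_0]$, so
\[
mg=\ell v-kv-mI(v)\ge L-Ca-\ell I(L/\ell)=Lf(L/\ell)-Ca .
\]
This proves \eqref{acc}.\hfill$\blacksquare$

\section{Mean of $K_n(\ell)$ and bounds for $\log M_n(\ell)$}

\subsection{Cyclic shifts (proof of (\ref{mean}))}

Let $p_z$ be the quenched probability that an excursion from $\phi$ hits $z$. The
site $z$ is visited before $T_\phi^n$ with probability $1-(1-p_z)^n$, which lies
between $(1-e^{-1})(1\wedge np_z)$ and $1\wedge np_z$. So \eqref{hit} and
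\eqref{mto} give
\begin{equation}\label{red}
\E[K_n(\ell)]\asymp n\,E\big[e^{S_\ell-L}\wedge U\big],\qquad\text{where }
U:=\frac{e^{S_\ell}}{\sum_{i=1}^\ell e^{S_i}}\le1 .
\end{equation}
The next lemma replaces the path functional $U$ by $S_\ell/\ell$.

\begin{Lem}\label{cyc}
For all $\ell\ge1$ and $L\ge1$,
\[
e^{-\alpha}E[S_\ell;S_\ell\ge L]\le\ell\,E[U;S_\ell\ge L]\le2E[S_\ell;S_\ell\ge L].
\]
\end{Lem}

\begin{Pre}
Repeat the first $\ell$ steps periodically: let $s_i:=S_i$ for $0\le i\le\ell$ and
$s_{i+\ell}:=s_i+S_\ell$. Put
\[
H_k:=\sum_{i=k+1}^{k+\ell}e^{s_i},\qquad U_k:=\frac{e^{s_{k+\ell}}}{H_k}.
\]
Then $U_k$ is the value of $U$ after a cyclic shift of the steps by $k$. Hence
$(U_k,S_\ell)$ has the law of $(U,S_\ell)$. As
$H_k-H_{k-1}=e^{s_{k+\ell}}-e^{s_k}$, we have
\[
(1-e^{-S_\ell})\,U_k=1-H_{k-1}/H_k .
\]
Suppose that $S_\ell\ge L$. Then $H_k/H_{k-1}\ge1$, and a term by term comparison
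gives $H_k/H_{k-1}\le e^\alpha$. Now $e^{-\alpha}\log t\le1-1/t\le\log t$ for
$1\le t\le e^\alpha$, and
\[
\sum_{k=1}^\ell\log\frac{H_k}{H_{k-1}}=\log\frac{H_\ell}{H_0}=S_\ell .
\]
Since $1/2\le1-e^{-S_\ell}\le1$, it follows that
$e^{-\alpha}S_\ell\le\sum_{k=1}^\ell U_k\le2S_\ell$. Take expectations on
$\{S_\ell\ge L\}$.
\end{Pre}

On $\{S_\ell\ge L\}$ the minimum in \eqref{red} is $U$, and elsewhere it is at most
$e^{S_\ell-L}$. Apply Lemma \ref{cyc}, and then \eqref{tilt} with $v:=L/\ell$.
Writing $Y:=Y_\ell=S_\ell-L$ and noting that $ne^{-\ell I(v)}=e^{Lf(L/\ell)}$, we
obtain
\begin{equation}\label{sand}
c\,\frac{D}{\ell}\le\frac{\E[K_n(\ell)]}{e^{Lf(L/\ell)}}\le
C\Big(\frac{D}{\ell}+B\Big),
\end{equation}
where
\[
D:=E_v\big[(L+Y)e^{-\theta Y};Y\ge0\big],\qquad
B:=E_v\big[e^{(1-\theta)Y};Y<0\big],\qquad \theta\asymp L/\ell .
\]
It remains to check that $B\le C/\sqrt\ell$ and $D\asymp\sqrt\ell$.

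\smallskip\noindent$\bullet$ \textit{Upper bounds.}
By \eqref{BE}, $Y$ falls in any given interval of length $1$ with probability at
most $C/\sqrt\ell$. Therefore $E_v[e^{-t|Y|}]\le C/(t\sqrt\ell)$ for $0<t\le1$.
Taking $t=1-\theta\ge1/2$, and then $t=\theta$, we get
\[
B\le\frac C{\sqrt\ell},\qquad
D\le\frac{CL}{\theta\sqrt\ell}+E_v|Y|\le C\sqrt\ell .
\]

\noindent$\bullet$ \textit{Lower bound.}
Let $h:=\sqrt\ell\wedge(\ell/L)$. Since $h\le\sqrt\ell$, \eqref{BE} gives
$P_v(h\le Y\le2h)\ge(ch-C)/\sqrt\ell$. Moreover $h\to\infty$, $\theta h\le C$ and
$(L+h)h\ge\ell$. So for large $n$
\[
D\ge(L+h)\,e^{-2\theta h}\,\frac{ch}{\sqrt\ell}\ge c\sqrt\ell .
\]
Together with \eqref{sand}, this proves \eqref{mean}.\hfill$\blacksquare$

\subsection{From accessible points to visited points (proof of (\ref{proba}))}

We need to know that the walk completes enough excursions before time $n$.

\begin{Lem}\label{time}
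For large $n$ and all $j\ge1$, $\p(T_\phi^j>n)\le CjL^2/n$.
\end{Lem}

\begin{Pre}
Let $\D$ be the set of $z\in\T\setminus\{\phi\}$ such that
$\overline V(z_i)-V(z_i)\le L$ for all $1\le i<|z|$. Let $\partial\D$ be the set of
$z\in\D$ such that $\overline V(z)-V(z)>L$. For the walk $S$, define
correspondingly
\[
\tau:=\inf\Big\{i\ge1:\ \max_{1\le k\le i}S_k-S_i>L\Big\}.
\]
By the central limit theorem, $S$ decreases by more than $L$ over a block of
$\lceil L^2\rceil$ steps with probability at least $c$. Disjoint blocks are
independent, so $E[\tau]\le CL^2$. Summing \eqref{mto} over the generations,
\[
E\Big[\sum_{z\in\D}e^{-V(z)}\Big]=\sum_{i\ge1}P(\tau\ge i)\le CL^2,\qquad
E\Big[\sum_{z\in\partial\D}e^{-V(z)}\Big]=\sum_{i\ge1}P(\tau=i)=1 .
\]
For $z\in\partial\D$, \eqref{hit} gives $p_z\le e^{-\overline V(z)}\le e^{-V(z)}/n$.
So the walk hits $\partial\D$ before $T_\phi^j$ with $\p$-probability at most
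$j/n$. If it does not, it stays in $\D\cup\{\phi,\pa{\phi}\}$ until $T_\phi^j$. By
\eqref{occ}, the time spent in this set during $j$ excursions has annealed mean at
most $CjL^2$. The lemma follows from Markov's inequality.
\end{Pre}

\noindent$\bullet$ \textit{Lower bound.}
Recall that $a=\ell^{1/3}$, and take $j:=\lceil ne^{-a/2}\rceil$. By Lemma
\ref{time}, $\p(T_\phi^j>n)\to0$. For $z\in\Ra$, \eqref{hit} gives
$p_z\ge ce^{a}/(n\ell)$. As $\#\Ra\le N_0^\ell$,
\[
\p\big(\text{some }z\in\Ra\text{ is not visited before }T_\phi^j\big)
\le N_0^\ell\exp\big(-ce^{a/2}/\ell\big)\longrightarrow0 .
\]
Since $\p^*\le C\,\p$, we get $\p^*(M_n(\ell)\ge\#\Ra)\to1$, and Proposition
\ref{Pr} applies.

\smallskip\noindent$\bullet$ \textit{Upper bound.}
We have $T_\phi^n\ge n$, so $M_n(\ell)\le K_n(\ell)$. By \eqref{mean} and Markov's
inequality,
\[
\p^*\big(M_n(\ell)>\ell^{-1/3}e^{Lf(L/\ell)}\big)\le C\ell^{-1/6}\longrightarrow0 .
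\]
The proof of Theorem \ref{Th} is complete.\hfill$\blacksquare$

\subsection{Proof of (\ref{ADproba}) and (\ref{ADmean})}

For large $n$,
\[
Lf(L/\ell)-\tfrac13\log\ell\le L-\frac{L^{1-\zeta}}{4\sigma^2}-\tfrac13\log L,
\]
which gives the upper bound in \eqref{ADproba} with
$C_0:=\frac13\wedge\frac1{4\sigma^2}$. The lower bound in \eqref{proba} is
$(1-o(1))L$, so for the lower bound in \eqref{ADproba} it suffices that
$\tilde\gamma\ge\psi(0)$. This holds because, by convexity and $\psi(1)=0$, we have
$\psi(-t)-t\psi(0)\ge\psi(0)>0$ for all $t\ge0$. Finally \eqref{ADmean} is
\eqref{mean}, since $\ell\sim L^{1+\zeta}$ and
$Lf(L/\ell)-Lf(L^{-\zeta})=O(L^2/\ell^2)\to0$.\hfill$\blacksquare$

\appendix

\section{Two facts on branching processes}

\textit{The many-to-one formula} (see \cite{Shi}). Let $S_0=0$, and let $S$ have
i.i.d.\ steps with $E[F(S_1)]=E[\sum_{|x|=1}e^{-V(x)}F(V(x))]$. By \eqref{ell} and
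\eqref{bdy}, this is a centred probability law on $[-\alpha,\alpha]$, with variance
$\sigma^2$. For every $j\ge1$ and every measurable $F\ge0$,
\begin{equation}\label{mto}
E\Big[\sum_{|z|=j}F\big(V(z_1),\dots,V(z_j)\big)\Big]
=E\big[e^{S_j}F(S_1,\dots,S_j)\big].
\end{equation}

\noindent\textit{The Kesten--Stigum theorem} (see \cite{LP}). As $N$ is bounded and
$E[N]=e^{\psi(0)}>1$, the sequence $Z_ke^{-k\psi(0)}$ converges $P^*$-almost surely
to a positive limit.

\section{The Berry--Esseen theorem}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ centred variables with variance $s^2>0$. There
is a universal constant $C$ such that, for every $j\ge1$ and every interval $J$
(see \cite{Pe}, Chapter V),
\begin{equation}\label{BE0}
\big|P(\xi_1+\dots+\xi_j\in J)-P(s\sqrt j\,\mathcal N\in J)\big|
\le\frac{C\,E|\xi_1|^3}{s^3\sqrt j}.
\end{equation}

\section{Hitting probabilities and occupation times}

The walk $X$ is the reversible chain for which the edge $(\pa{x},x)$ has
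conductance $e^{-V(x)}$. Its reversible measure is
$\pi(x)=e^{-V(x)}(1+\sum_{i\le N_x}A(x^i))$ on $\T$, and $\pi(\pa{\phi})=1$. By
\eqref{ell}, $e^{-V(x)}\le\pi(x)\le Ce^{-V(x)}$ on $\T$. As $X$ is recurrent, the
series law for resistances (see \cite{LP}, Chapter 2) gives, for $|z|\ge1$,
\begin{equation}\label{hit}
p_z=\frac{1}{\pi(\phi)\sum_{i=1}^{|z|}e^{V(z_i)}},\qquad\text{with }
1\le\pi(\phi)\le C .
\end{equation}
As for any irreducible recurrent chain, for every state $x$,
\begin{equation}\label{occ}
\E^{\mathcal E}\big[\#\{1\le k\le T_\phi^1:X_k=x\}\big]
=\frac{\pi(x)}{\pi(\phi)}\le\pi(x).
\end{equation}

\begin{thebibliography}{99}

\bibitem{AC} P.~Andreoletti and X.~Chen. Range and critical generations of a random
walk on Galton--Watson trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54
(2018). arXiv:1510.01121.

\bibitem{AD0} P.~Andreoletti and P.~Debs. The number of generations entirely
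visited for recurrent random walks in a random environment. \emph{J. Theoret.
Probab.} 27 (2014). arXiv:1112.3797.

\bibitem{AD} P.~Andreoletti and P.~Debs. Spread of visited sites of a random walk
along the generations of a branching process. \emph{Electron. J. Probab.} 19
(2014), no.~42, 1--22. arXiv:1303.3199.

\bibitem{AK} P.~Andreoletti and A.~Kagan. Generalized range of slow random walks on
trees. arXiv:2111.05029.

\bibitem{CHY} L.~Chaumont, D.G.~Hobson and M.~Yor. Some consequences of the cyclic
exchangeability property for exponential functionals of L\'evy processes.
\emph{S\'eminaire de Probabilit\'es} 35 (2001), 334--347.

\bibitem{FZ} M.~Fang and O.~Zeitouni. Consistent minimal displacement of branching
random walks. \emph{Electron. Commun. Probab.} 15 (2010). arXiv:0912.1392.

\bibitem{F} G.~Faraud. A central limit theorem for random walk in a random
environment on marked Galton--Watson trees. \emph{Electron. J. Probab.} 16 (2011).

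\bibitem{FHS} G.~Faraud, Y.~Hu and Z.~Shi. Almost sure convergence for
stochastically biased random walks on trees. \emph{Probab. Theory Related Fields}
154 (2012). arXiv:1003.5505.

\bibitem{HS} Y.~Hu and Z.~Shi. The slow regime of randomly biased walks on trees.
\emph{Ann. Probab.} 44 (2016). arXiv:1501.07700.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{MP} M.V.~Menshikov and D.~Petritis. On random walks in random environment
on trees and their relationship with multiplicative chaos. In \emph{Mathematics and
Computer Science II}, Birkh\"auser, 2002.

\bibitem{Pe} V.V.~Petrov. \emph{Sums of Independent Random Variables}. Springer,
1975.

\bibitem{Shi} Z.~Shi. \emph{Branching Random Walks}. Lecture Notes in Mathematics
2151, Springer, 2015.

\end{thebibliography}

\end{document}
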